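\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Comment}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}

\title{Penalized Quantile Regression in High-Dimensional Sparse Models:\\ Exact Minimax Error and Sharp Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the quantile regression coefficients $\beta(u)$ from $n$ observations on $p$ regressors, at most $s$ of which are active. Belloni and Chernozhukov obtained the rate $\sqrt{s\log(p\vee n)/n}$, uniformly over compact sets of indices $u$, under smoothness conditions and a restricted nonlinearity condition. First, we show that a sorted-$\ell_1$ penalty attains the rate $f_u^{-1}\sqrt{2u(1-u)s\log(p/s)/n}$, where $f_u$ bounds the conditional density at the quantile from below. For regular designs with $p\ge n$ this holds simultaneously for all $u$ with $nu(1-u)\gtrsim s\log(p/s)$. Second, we show that this range cannot be extended and that the constant is exactly minimax for isotropic designs. Third, for bounded regressors we remove the nonlinearity condition. A constrained version of the estimator obeys the same bound at central quantiles once $n\gtrsim s\log s\log(p/s)$, in place of $n\gtrsim s^2\log p$. This sample size is necessary for every estimator. When $n=o(s^2)$, there is a bounded design on which all symmetric convex penalties fail, as do all efficient statistical query algorithms.
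\end{abstract}

\section{Introduction}

Quantile regression \cite{KB} describes how regressors act on each part of the distribution of a response. Its high-dimensional theory starts with Belloni and Chernozhukov \cite{BC}. Their Theorem 2 bounds the error of $\ell_1$-penalized quantile regression ($\ell_1$-QR) by a multiple of
\begin{equation}\label{BCrate}
\frac{\max_{u\in\U}[u(1-u)]^{-1/2}}{\underline f}\sqrt{\frac{s\log(p\vee n)}{n}},
\end{equation}
uniformly over a compact set $\U\subset(0,1)$. Here $\underline f$ bounds the conditional density at the quantiles from below. Besides a restricted eigenvalue condition, the theorem needs a smooth density, a Lipschitz path $u\mapsto\beta(u)$, and a growth condition involving a restricted nonlinear impact (RNI) coefficient. For general bounded regressors the growth condition is $n\gtrsim s^2\log(p\vee n)$.

Later work has improved separate parts of this result. At one fixed index, \cite{ACL,Ded} obtain the order $\sqrt{s\log(p/s)/n}$ for Lipschitz losses, without the exact constant, under a Bernstein or growth condition that plays the role of RNI. Also at a fixed index, \cite{TWZ,WH} analyze the problem through gradients and subgradients, and \cite{CL} studies the $\ell_0$ penalty. Faster uniform rates are available when the active coefficients are large \cite{ZPH,JHS}. In the tails, \cite{BCC} bounds the pivotal penalty level, and \cite{TWL} obtains the rate $f_u^{-1}\sqrt{s\log(p\vee n)/n}$ for $1-u>\sqrt{s\log p/n}$. For least squares with Gaussian design and noise, the exact minimax constant is known \cite{SC,GGWM}.

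This paper determines the optimal error, the range of $u$ on which it can be attained, and the extent to which RNI is needed. First, we prove a uniform bound for sorted-$\ell_1$ quantile regression which has the correct logarithm and the correct dependence on $u$, and which assumes no smoothness (Theorem \ref{T1}). Second, for bounded regressors we obtain the same bound with no nonlinearity condition, by constraining the estimator (Theorem \ref{T2}). Third, we show that the constant and the range of $u$ are optimal (Corollary \ref{C1} and Theorem \ref{T3}). Fourth, we show that at the median the sample size in Theorem \ref{T2} is optimal, and that penalization alone cannot reach it (Theorem \ref{T4}). To our knowledge these results are new.

Several tools come from earlier work. The pivotal representation of the score is from \cite{BC}. The sorted-$\ell_1$ norm and its analysis for least squares are from \cite{Slope,SC,BLT}. Our constraints are in the spirit of the Dantzig selector \cite{CT} and of multiscale sign conditions \cite{DK}. Lemma \ref{L5} uses the entropic descent with which Burstein, Iosevich and Krause \cite{BIK} obtained the optimal restricted isometry bound for bounded orthogonal matrices; we prove the version that we need. Theorem \ref{T4} uses the subspace construction of \cite{BLLMR} and the correlation method of \cite{FGRVX}. Theorem \ref{T3}(ii) is a quantile analog of a phenomenon found in \cite{Ver}.

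\subsection{Notation}
We write $\En$ and $\Pn$ for the sample average and the empirical measure, and $\|\cdot\|$ for the Euclidean norm. We put $\Sigma=\E[xx']$ and $\|\delta\|_\Sigma^2=\delta'\Sigma\delta$. The ordered absolute entries of a vector $b$ are $|b|_{(1)}\ge|b|_{(2)}\ge\cdots$, and $b_T$ agrees with $b$ on $T$ and vanishes elsewhere. The letter $C$ denotes universal constants. Throughout, $n\ge2$ and
\[
v_u=u(1-u),\qquad \ell=\log(ep/s).
\]

\section{The Estimator, the Conditions, and an Overview}

\subsection{Setting and regularity conditions}
We observe i.i.d.\ pairs $(y_i,x_i)\in\R\times\R^p$. Let $F^{-1}(w|x)$ be the conditional quantile function, and let $\U\subseteq(0,1)$ be an arbitrary set.

\medskip\noindent\textbf{C.1. Quantiles.} \emph{The conditional law of $y$ given $x$ is continuous. For $u\in\U$ we have $F^{-1}(u|x)=x'\beta(u)$, and there are $f_u>0$ and $0<h_u\le v_u$ such that, for all $x$ in the support,}
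\[
f_u\,|F^{-1}(w|x)-F^{-1}(u|x)|\le\frac{|w-u|}{1-|w-u|/h_u}\qquad\text{whenever }|w-u|<h_u .
\]

This holds if the conditional density at the $w$-quantile is at least $f_u(1-|w-u|/h_u)$. Condition D.1 of \cite{BC}, in which $\bar f'$ bounds the derivative of the density, implies C.1 with $f_u=\underline f$ and $h_u=\underline f^2/(4\bar f')$. Indeed, the squared density at the $w$-quantile is then $2\bar f'$-Lipschitz in $w$, and $\underline f^2/(2\bar f')\le u\wedge(1-u)$.

\medskip\noindent\textbf{C.2. Sparsity.} \emph{For $u\in\U$, the vector $\beta(u)$ has at most $s$ non-zero entries, all lying in a fixed set $\bar T$ of size $\bar s\in[s,p]$.}

\medskip\noindent\textbf{C.3. Covariates.} \emph{We have $\max_j\E[x_j^2]\le1$. With probability at least $1-\gamma\ge15/16$, we have $\max_j\En[x_{ij}^2]\le1$ and $\max_{i,j}|x_{ij}|\le K$.}

\medskip
The choices $\bar s=p$ and $K=\sqrt n$ are always allowed. So C.2 lets the support vary freely, and C.3 follows from D.3 of \cite{BC} after multiplying $x$ by $2/3$.

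\subsection{The penalty and the estimator}
Fix $\alpha\in(0,1/2]$ and $\ep\in(0,\ep_0]$, where $\ep_0$ is a small universal constant. Put
\begin{gather*}
m_u=\frac{125\log^2(1/v_u)}{\ep^3\alpha},\qquad
\varrho_u=1\wedge K\sqrt{\frac{\log(m_up)}{n}},\qquad
\omega_u=\sqrt{v_u}+\ep^{-3}\varrho_u,\\
\lambda_j(u)=(1+\ep)\,\omega_u\sqrt{\frac{2\log(m_up/j)}{n}},\qquad
\Omega_u(b)=\sum_{j=1}^p\lambda_j(u)|b|_{(j)}.
\end{gather*}
Let $\rho_u(t)=(u-1\{t\le0\})t$ and $\widehat Q_u(b)=\En[\rho_u(y_i-x_i'b)]$. The estimator $\widehat\beta(u)$ is any solution of the convex program
\begin{equation}\label{est}
\min_{b\in\R^p}\ \widehat Q_u(b)+(1+\ep)\Omega_u(b).
\end{equation}
It does not use $s$, $f_u$ or $h_u$. Our bounds are stated in terms of
\[
\Lambda_u(k)=(1+\ep)\,\omega_u\sqrt{\frac{2s\log(em_uk/s)}{n}},\qquad
R_u=\Lambda_u(p)+2\Lambda_u(\bar s)+\ep\sqrt{\frac{v_u\log(n/\alpha)}{n}}.
\]
Since $s!\ge(s/e)^s$, we have $\sum_{j\le s}\lambda_j(u)^2\le\Lambda_u(p)^2$.

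\medskip\noindent\textbf{C.4. Restricted eigenvalue.} \emph{There is $\kappa>0$ such that $\|\delta\|_\Sigma\ge\kappa\|\delta\|$ for all $u\in\U$ and all $\delta$ in the cone $A_u=\{\delta:\Omega_u(\delta)\le4\Lambda_u(p)\|\delta\|/\ep\}$.}

\medskip
This is a weighted restricted eigenvalue condition as in \cite{BLT}, and it holds if $\Sigma\succeq\kappa^2I$. Every $2s$-sparse $\delta$ satisfies $\Omega_u(\delta)\le\sqrt2\Lambda_u(p)\|\delta\|$ and so lies in $A_u$. In particular $\kappa\le1$.

Theorem \ref{T1} also involves a number $M_u$ such that
\begin{equation}\label{M}
\E\big[|g|(|g|-M_u)_+\big]\le\ep/2\qquad\text{for all }g=x'\delta/\|\delta\|_\Sigma,\ \ \delta\in A_u\setminus\{0\}.
\end{equation}
Since $a(a-M)_+\le a^3/(4M)$, one may take $M_u=\sup\E|g|^3/(2\ep)$. So (\ref{M}) is a weak form of RNI that needs no third moments.

\subsection{Overview of the results}
Let $p\ge n$, and let $\ep$, $\alpha$, $K$, $\kappa$ and $h_u/v_u$ be of constant order. If $M_u$ is bounded, Theorem \ref{T1} gives
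\begin{equation}\label{rate}
\|\widehat\beta(u)-\beta(u)\|\lesssim\frac1{f_u}\sqrt{\frac{v_us\ell}{n}}\qquad\text{simultaneously for all $u\in\U$ with }nv_u\gtrsim s\ell.
\end{equation}
Compared with (\ref{BCrate}), the factor $v_u^{-1/2}$ becomes $v_u^{1/2}$ and $\log p$ becomes $\log(ep/s)$. Compared with \cite{TWL}, we gain a factor $\sqrt{v_u}$ and reach $v_u\asymp s\ell/n$ instead of $\sqrt{s\log p/n}$. For isotropic designs and a common support, the constant in (\ref{rate}) tends to $\sqrt2$. Neither the constant nor the range can be improved.

For general bounded designs, $M_u$ can be of order $\sqrt s$. Theorem \ref{T2} still gives (\ref{rate}), with the same constant, when $nv_u\gtrsim s\ell\log(e+n/\ell)$. At central quantiles this means $n\gtrsim s\ell\log(2s)$, and Theorem \ref{T4} shows that this order is exact at the median. For tail indices and such designs, our necessary and sufficient sample sizes still differ by a factor of at most $\log n$.

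\section{Main Results and Main Proofs}

By C.1 we may write $y_i=F^{-1}(U_i|x_i)$, where the $U_i$ are i.i.d.\ uniform on $(0,1)$ and independent of $X=(x_1,\dots,x_n)$. Then $1\{y_i\le x_i'\beta(u)\}=1\{U_i\le u\}$ for all $u\in\U$. We put
\[
S(u)=\En[x_i(u-1\{U_i\le u\})],\qquad \tilde f_u=(1-\ep)f_u,\qquad \tilde h_u=\ep^6h_u .
\]
Condition C.1 gives
\begin{equation}\label{window}
\tilde f_u\,|F^{-1}(w|x)-x'\beta(u)|\le|w-u|\qquad\text{for }|w-u|\le\tilde h_u.
\end{equation}

\subsection{Rates of convergence}
We begin with three lemmas, proved in Appendix \ref{AppA}. The first controls the score on the whole unit interval.

\begin{lemma}[Ordered scores]\label{L1}
Under C.2 and C.3, with probability at least $1-\alpha-\gamma$ the following hold for all $u\in(0,1)$: $|S(u)|_{(j)}\le\lambda_j(u)$ for all $j$, and $\|S_T(u)\|\le\Lambda_u(\bar s)$ for all $T\subseteq\bar T$ with $|T|=s$.
\end{lemma}

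For $d\in\R^p$, write $g=x'd$ and $g_i=x_i'd$, and define
\[
D_{u,h}(d)=\En\big[|g_i|\,1\{0<\mathrm{sign}(g_i)(U_i-u)<|g_i|\wedge h\}\big],\qquad
\Theta_h(d)=\E\big[|g|(|g|-h)_+\big].
\]
The function $\Theta_h$ is convex, and $\|d\|_\Sigma^2-\Theta_h(d)=\E[|g|(|g|\wedge h)]$. For $0\le t\le1$ we have $D_{u,h}(td)\le tD_{u,h}(d)$ and $\Theta_h(td)\le t^2\Theta_h(d)$.

The second lemma bounds the curvature of the criterion from below by $D$. This quantity does not involve the conditional law of $y$, which is why no smoothness in $u$ is needed.

\begin{lemma}[Pivotal minorant]\label{L2}
Assume C.1. Let $u\in\U$, $b\in\R^p$ and $d=\tilde f_u(b-\beta(u))$.
\begin{enumerate}
\item[(i)] If $1\{y_i<x_i'b\}\le\iota_i\le1\{y_i\le x_i'b\}$ for all $i$, then $D_{u,\tilde h_u}(d)\le\En[x_i'd\,(\iota_i-1\{U_i\le u\})]$.
\item[(ii)] If $\Pi$ is a norm and $b$ minimizes $\widehat Q_u+\Pi$ over a convex set containing $\beta(u)$, then
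\[
D_{u,\tilde h_u}(d)\le S(u)'d+\Pi(\tilde f_u\beta(u))-\Pi(\tilde f_u\beta(u)+d).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Empirical curvature]\label{L3}
Under C.3, with probability at least $1-\alpha$, for all $u\in(0,1)$, $0<h\le\ep^6v_u$ and $\|d\|_\Sigma\le1$,
\[
D_{u,h}(d)\ge(1-\ep)\{\|d\|_\Sigma^2-\Theta_h(d)\}-\ep\,\Omega_u(d)-\ep\sqrt{v_u\log(n/\alpha)/n}\;\|d\|_\Sigma .
\]
\end{lemma}

We use Lemma \ref{L3} through the following consequence.

\begin{lemma}[Localization]\label{L4}
On the event of Lemma \ref{L3}, let $0<h\le\ep^6v_u$ and $\Gamma\ge0$, and suppose that
\[
D_{u,h}(d)+\ep\,\Omega_u(d)\le\Gamma\|d\|_\Sigma,\qquad (1-\ep)^2r\ge\Gamma+\ep\sqrt{v_u\log(n/\alpha)/n}.
\]
If $\|d\|_\Sigma>r$, then $\bar d=rd/\|d\|_\Sigma$ satisfies $\Theta_h(\bar d)\ge\ep r^2$.
\end{lemma}
\begin{proof}
Otherwise $(1-\ep)r^2<r^2-\Theta_h(\bar d)\le hr$, so $r\le1$. The first hypothesis passes from $d$ to $\bar d$. Lemma \ref{L3} applied to $\bar d$ then gives $(1-\ep)^2r^2<\{\Gamma+\ep\sqrt{v_u\log(n/\alpha)/n}\}r$, a contradiction.
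\end{proof}

\begin{theorem}[Uniform error bound]\label{T1}
Assume C.1--C.4. With probability at least $1-2\alpha-\gamma$,
\begin{equation}\label{main}
\kappa\|\widehat\beta(u)-\beta(u)\|\le\|\widehat\beta(u)-\beta(u)\|_\Sigma\le(1+7\ep)\frac{R_u}{\kappa f_u}
\end{equation}
for every $u\in\U$ that obeys the growth condition $2M_uR_u\le\ep^6\kappa h_u$.
\end{theorem}

Under the conditions of \cite{BC}, the ratio $h_u/M_u$ can be taken of order $q\underline f^{1/2}$, where $q$ is the RNI coefficient of the cone. Our growth condition thus has the same form as theirs, with the smaller quantity $R_u$ in place of $\max_uv_u^{-1/2}\sqrt{s\log(p\vee n)/n}$. If $K^2\log(m_up)\lesssim nv_u$, then $\omega_u\lesssim\sqrt{v_u}$. For arbitrarily heavy-tailed designs we still have $\omega_u\lesssim1$.

\begin{proof}[Proof of Theorem \ref{T1}]
We work on the events of Lemmas \ref{L1} and \ref{L3} and drop the index $u$. Put $\Lambda=\Lambda_u(p)$, $\bar\Lambda=\Lambda_u(\bar s)$ and $D=D_{u,\tilde h}$.

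Step 1. (Basic inequality.) Let $b$ minimize the criterion in (\ref{est}) over any convex set containing $\beta$. Put $\beta^\circ=\tilde f\beta$ and $d=\tilde f(b-\beta)$. Choose $T\subseteq\bar T$ of size $s$ containing the support of $\beta$. The norm $\Omega$ is a maximum over all assignments of weights to coordinates. Assign the $s$ largest weights to $T$ in the order of $|\beta^\circ|$, and the others to $T^c$ in the order of $|d|$. This gives
\[
\Omega(\beta^\circ+d)\ge\Omega(\beta^\circ)-\Lambda\|d_T\|+\sum_{j\le p-s}\lambda_{j+s}|d_{T^c}|_{(j)} .
\]
With $a=(1+\ep)\omega\sqrt{2/n}$ we have $\lambda_j-\lambda_{j+s}\le(a/2)\log(1+s/j)$. Since $\int_0^\infty\log^2(1+1/t)\,dt=\pi^2/3$, it follows that $\sum_j(\lambda_j-\lambda_{j+s})^2\le a^2s\le\bar\Lambda^2$. Hence
\[
\Omega(\beta^\circ)-\Omega(\beta^\circ+d)\le(\Lambda+\bar\Lambda)\|d\|-\Omega(d_{T^c}).
\]
Lemma \ref{L1} gives $S'd\le\bar\Lambda\|d\|+\Omega(d_{T^c})$, and clearly $\Omega(d)\le\Lambda\|d\|+\Omega(d_{T^c})$. So by Lemma \ref{L2}(ii),
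\[
D(d)+\ep\,\Omega(d)\le(1+2\ep)(\Lambda+2\bar\Lambda)\|d\| .
\]
As $D\ge0$ and $\bar\Lambda\le\Lambda$, this shows that $d\in A_u$, and so $\|d\|\le\|d\|_\Sigma/\kappa$. Lemma \ref{L4} now applies with $r_u=(1+5\ep)R_u/\kappa$ and yields
\begin{equation}\label{dich}
\|d\|_\Sigma\le r_u\qquad\text{or}\qquad\big[\ \|d\|_\Sigma>r_u\ \text{ and }\ \Theta_{\tilde h}(r_ud/\|d\|_\Sigma)\ge\ep r_u^2\ \big].
\end{equation}
The first alternative implies (\ref{main}) for $b$.

Step 2. (Conclusion.) Take $b=\widehat\beta$. The growth condition gives $\tilde h/r_u\ge M_u$. By (\ref{M}), $\Theta_{\tilde h}(r_ud/\|d\|_\Sigma)\le\ep r_u^2/2$, which excludes the second alternative.
\end{proof}

\begin{remark}[The $\ell_1$ penalty]
The same lemmas improve the bound for $\ell_1$-QR itself, on the cone used in \cite{BC}. Suppose that also $\hat\sigma_j=(\En[x_{ij}^2])^{1/2}\ge1/3$ for all $j$, and use the penalty $6\lambda_1(u)\sum_j\hat\sigma_j|b_j|$. Let $T$ be the support of $\beta(u)$. Lemmas \ref{L1} and \ref{L2}(ii) give
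\[
D(d)+\ep\,\Omega(d)\le\lambda_1\{(7+\ep)\|d_T\|_1-(1-\ep)\|d_{T^c}\|_1\}.
\]
So $\|d_{T^c}\|_1\le9\|d_T\|_1$. Suppose $\|\delta\|_\Sigma\ge\kappa_0\|\delta_T\|$ on this cone, and define $M_u$ over it. Lemma \ref{L4} applies with $\Gamma=8\lambda_1\sqrt s/\kappa_0$ and $r=2\Gamma+\sqrt{v_u\log(n/\alpha)/n}$. The error in $\|\cdot\|_\Sigma$ is therefore at most $2r/f_u$ whenever $M_ur\le\tilde h_u$.
\end{remark}

\subsection{Removing the nonlinearity condition}
The growth condition in Theorem \ref{T1} excludes errors $x'(b-\beta(u))$ that are large on a set of small probability. We now exclude them by testing the signs of the residuals on subsets of the sample. The next lemma tells us how to weight these subsets. Both lemmas of this section are proved in Appendix \ref{AppB}. Put
\[
B_d=K\sqrt{2s}\,\|d\|,\qquad \LL=\ell\log(e+n/\ell)+\log(1/\alpha).
\]

\begin{lemma}[Weights for level sets]\label{L5}
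Let $z_1,\dots,z_N\in[-K,K]^p$. There is a probability distribution $\mu$ with full support on the subsets of $\{1,\dots,N\}$, depending only on these points, $K$ and $s$, with the following property. For every $2s$-sparse $d\ne0$ there are sets $I(\tau)$, $0<\tau\le B_d/2$, such that
\[
\{i:z_i'd>6\tau\}\subseteq I(\tau)\subseteq\{i:z_i'd>\tau\},\qquad
\int_0^{B_d/2}\tau\log\frac1{\mu(I(\tau))}\,d\tau\le CB_d^2\,\ell\log(e+N/\ell).
\]
\end{lemma}

\begin{lemma}[From sample tails to population tails]\label{L6}
Let $\max_j|x_j|\le K$ almost surely. With probability at least $1-\alpha$, for all $2s$-sparse $d$ and all $t\ge0$,
\[
\E\big[((x'd)_+^2-36t^2)_+\big]\le216\,\En\big[((x_i'd)_+^2-t^2)_+\big]+CB_d^2\LL/n .
\]
\end{lemma}

Let $\mu$ be the distribution of Lemma \ref{L5} for $x_1,\dots,x_n$. Put $t_I=\log\{2n/(\alpha\mu(I))\}$ and $\widehat S_u(b)=\En[x_i(u-1\{y_i\le x_i'b\})]$. Let $\mathcal C_u$ be the set of $s$-sparse vectors $b$ such that
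\begin{align}
|\widehat S_u(b)|_{(j)}&\le\lambda_j(u)&&\text{for all }j,\label{test1}\\
\big|\#\{i\in I:y_i\le x_i'b\}-u|I|\big|&\le\sqrt{2v_u|I|t_I}+3t_I&&\text{for all }I\subseteq\{1,\dots,n\}.\label{test2}
\end{align}
The constrained estimator $\widetilde\beta(u)$ minimizes the criterion in (\ref{est}) over the closed convex hull of $\mathcal C_u$. If $\mathcal C_u$ is empty, we set $\widetilde\beta(u)=0$.

\begin{theorem}[Error bound without a nonlinearity condition]\label{T2}
Assume C.1--C.4, and let $\max_j|x_j|\le K$ almost surely. There is a universal constant $C_0$ such that, with probability at least $1-4\alpha-\gamma$, the bound (\ref{main}) holds for $\widetilde\beta(u)$ at every $u\in\U$ with
\begin{equation}\label{growth2}
nh_u^2/v_u\ \ge\ C_0\,\ep^{-13}(K/\kappa)^2\,s\LL .
\end{equation}
\end{theorem}

The estimator $\widetilde\beta$ uses $s$, but not $f_u$, $h_u$ or the law of $x$. We do not claim that it can be computed in polynomial time, and Theorem \ref{T4}(iii) is evidence that it cannot.

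\begin{proof}[Proof of Theorem \ref{T2}]
Step 1. (The true coefficient is feasible.) Condition on $X$. Apply Bernstein's inequality to $\#\{i\in I:U_i\le w\}$ for each $I$ and each $w\in\{1/n,\dots,(n-1)/n\}$. With probability at least $1-\alpha$, all deviations from the mean are at most $\sqrt{2v_w|I|t_I}+t_I/3$. Rounding $w$ to this grid changes $w|I|$ and $v_w|I|$ by at most one, and $t_I\ge1$. Hence
\begin{equation}\label{unif}
\big|\#\{i\in I:U_i\le w\}-w|I|\big|\le\sqrt{2v_w|I|t_I}+3t_I\qquad\text{for all $I$ and all }w\in(0,1).
\end{equation}
We work on this event and on those of Lemmas \ref{L1}, \ref{L3} and \ref{L6}. Then $\beta(u)\in\mathcal C_u$ for all $u\in\U$. Fix $u$ obeying (\ref{growth2}) and drop the index.

Step 2. (Feasible errors have light tails.) Let $b\in\mathcal C$ and $d=\tilde f(b-\beta)\neq0$. Put $g_i=x_i'd$ and $h=\tilde h/36$. Suppose $I\subseteq\{i:g_i>h\}$. By (\ref{window}), every $i\in I$ with $U_i\le u+h$ has $y_i\le x_i'b$. Compare (\ref{test2}) with (\ref{unif}) at $w=u+h$. Since $v_{u\pm h}\le2v$, we get $h|I|\le4\sqrt{v|I|t_I}+6t_I$, and therefore
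\[
|I|\le Cv\,t_I/h^2 .
\]
The same bound holds if $I\subseteq\{i:g_i<-h\}$, because then $y_i\le x_i'b$ implies $U_i\le u-h$ for $i\in I$.

We apply this bound to the sets $I(\tau)$ of Lemma \ref{L5} with $\tau\ge h$. Using $|g_i|\le B_d$ and $\log n\le2\LL$, we find
\[
\En\big[((g_i)_+^2-36h^2)_+\big]=\int_h^\infty72\tau\,\Pn(g_i>6\tau)\,d\tau\le\frac{Cv}{nh^2}B_d^2\LL .
\]
The same holds for $-d$. Now use Lemma \ref{L6} with $t=6h$ for $\pm d$, the inequality $|g|(|g|-\tilde h)_+\le(g^2-\tilde h^2)_+$, and C.4. If $C_0$ is large enough, we obtain
\begin{equation}\label{light}
\Theta_{\tilde h}(d)\le\frac{CvK^2s\LL}{n\tilde h^2\kappa^2}\,\|d\|_\Sigma^2\le\frac{\ep}{10}\|d\|_\Sigma^2 .
\end{equation}

Step 3. (Feasible errors are small.) For the same $b$, Lemma \ref{L2}(i), Lemma \ref{L1} and (\ref{test1}) give $D_{u,\tilde h}(d)\le(S-\widehat S(b))'d\le2\Omega(d)$. Since $d$ is $2s$-sparse,
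\[
D_{u,\tilde h}(d)+\ep\,\Omega(d)\le3\Lambda_u(p)\|d\|_\Sigma/\kappa .
\]
Inequality (\ref{light}) also holds for $td$ when $0\le t\le1$. So Lemma \ref{L4} with $r=3r_u$ shows that $\|d\|_\Sigma\le3r_u$. By (\ref{light}) again, $\Theta_{\tilde h}(d)\le0.9\,\ep r_u^2$.

Step 4. (Conclusion.) The function $\Theta_{\tilde h}$ is convex and continuous. So the last bound extends to every $b$ in the closed convex hull of $\mathcal C$, and then to $td$ for $0\le t\le1$. This excludes the second alternative in (\ref{dich}) for $b=\widetilde\beta$.
\end{proof}

\subsection{The exact constant and the range of quantile indices}

\begin{corollary}[Limiting constant]\label{C1}
Consider a sequence of models obeying C.1 and C.2, with $\Sigma=I$ and $h_u/v_u$ bounded away from zero. Put $v_*=\inf_{u\in\U}v_u$. Let $p/s\to\infty$, $\log(\bar s/s)=o(\ell)$, $\log n=O(s\ell)$ and $\log\log(1/v_*)=o(\ell)$. Assume one of the following.
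\begin{enumerate}
\item[(a)] The variables $(x'\delta)^2$, $\|\delta\|=1$, are uniformly integrable along the sequence; $\max_j|\En[x_{ij}^2]-1|\to_P0$; $\max_{i,j}|x_{ij}|\le K=K_n$ with probability tending to one; and $nv_*/(s\ell+K^2\log p)\to\infty$.
\item[(b)] $\max_j|x_j|\le K$ for a fixed $K$, and $nv_*/\{s\ell\log(e+n/\ell)\}\to\infty$.
\end{enumerate}
Let $\check\beta$ be $\widehat\beta$ in case (a) and $\widetilde\beta$ in case (b), computed from $x_i/(1+\ep)$ and scaled back. If $\ep$ and $\alpha$ tend to zero slowly enough, then
\[
\sup_{u\in\U}\frac{f_u\|\check\beta(u)-\beta(u)\|}{\sqrt{2v_us\ell/n}}\le1+o_P(1).
\]
\end{corollary}

The conditions on $\log n$ and $\log\log(1/v_*)$ are automatic when $p\ge n$, because then $\log n\le s\ell$ and eventually $1/v_*\le p/s$. The condition on $\bar s$ holds for a single index and for location-scale models.

\begin{proof}
Fix $\ep$ and $\alpha$. The rescaled regressors satisfy C.4 with $\kappa=1/(1+\ep)$, and C.3 with $\gamma\to0$. In case (b) the latter follows from Hoeffding's inequality, since $\log p\le s\ell=o(n)$. Uniformly in $u$, we have $\log m_u=o(\ell)$ and $\varrho_u=o(\sqrt{v_u})$. Hence
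\[
R_u\le(1+O(\ep)+o(1))\sqrt{2v_us\ell/n}=o(h_u).
\]
In case (a), $M_u$ can be taken bounded, so Theorem \ref{T1} eventually applies to all $u\in\U$. In case (b), Theorem \ref{T2} does. A diagonal argument lets $\ep,\alpha\to0$.
\end{proof}

Fix $u$, $f>0$ and any law of $x$ with $\max_j\E[x_j^2]\le1$. Let $\mathcal P$ be the set of joint laws with this marginal that obey C.1 and C.2 with $\U=\{u\}$, $f_u=f$ and $h_u=v_u$.

\begin{theorem}[Minimax lower bounds]\label{T3}
Let $k=\lfloor p/s\rfloor\ge2$, and let $\check\beta$ be any estimator. All parameters may depend on $n$.
\begin{enumerate}
\item[(i)] If $p/s\to\infty$ and $\max_j\E|x_j|^3=O(\sqrt{nv_u})$, then for each fixed $\eta>0$,
\[
\sup_{P\in\mathcal P}P\Big(\|\check\beta-\beta(u)\|\ge\frac{1-\eta}{f}\sqrt{\frac{2v_us\ell}{n}}\Big)\to1 .
\]
\item[(ii)] If $s\log k\ge16nv_u+8$, then
\[
\sup_{P\in\mathcal P}P\Big(\|\check\beta-\beta(u)\|\ge\frac{v_u}{3f}\exp\Big\{\frac{s\log k}{16nv_u}\Big\}\Big)\ge\frac12 .
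\]
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{AppC}. Part (i) matches Corollary \ref{C1}, including the constant. The rate in (\ref{rate}) equals $(v_u/f_u)\sqrt{s\ell/(nv_u)}$. So by part (ii), no estimator attains that rate when $nv_u=o(s\ell)$.

\subsection{Sharpness of the growth conditions}
The following model is an instance of Design 2 in \cite{BC}.

\medskip\noindent\textsc{Walsh design.} Let $s$ and $p$ be powers of two with $4\le s\le p/4$. Index the regressors by $j\in\mathbb F_2^{\log_2p}$, and put $x_j=(-1)^{j\cdot z}$ with $z$ uniform on that space. For a subspace $V$ with $s$ elements and any $B\ge n$, let
\[
\beta_V=(B/s)1_V,\qquad y=x'\beta_V+Z+B\xi .
\]
Here $Z\sim N(0,1)$, $P(\xi=t)=2^{-|t|}/3$ for $t\in\mathbb Z$, and $z$, $Z$, $\xi$ are independent.

\medskip
In this design $\Sigma=I$, $K=1$, and $x'\beta_V=B\,1\{z\in V^\perp\}$ with $P(z\in V^\perp)=1/s$. The error is symmetric and has density at least $0.08$ on $[-1,1]$. So C.1 holds at $u=1/2$ with $f_u=h_u=0.08$, and Theorem \ref{T2} gives a bound that does not depend on $B$. We say that an estimator \emph{fails} if $\|\check\beta-\beta_V\|\ge B/(2p)$. Since $B$ is arbitrary, failure means that the worst-case error is unbounded.

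A statistical query algorithm \cite{FGRVX} with sample size $n$ submits functions $\phi(y,x)\in[0,1]$. For each it receives a number within $\max\{1/n,\sqrt{\nu(1-\nu)/n}\}$ of $\nu=\E\phi$.

\begin{theorem}[Necessary sample sizes]\label{T4}
In the Walsh design, let $V$ be uniformly distributed.
\begin{enumerate}
\item[(i)] If $n\le\frac14s\log_2(s)\log(p/s)$, every estimator fails with probability at least $1/2$.
\end{enumerate}
Now let $n\to\infty$, $n=o(s^2)$ and $p\ge s^4$.
\begin{enumerate}
\item[(ii)] With probability tending to one, every minimizer of $\widehat Q_{1/2}+\Pi$ fails, simultaneously for all convex $\Pi:\R^p\to\R$ that are invariant under permutations and sign changes.
\item[(iii)] For a suitable choice of permitted answers, every statistical query algorithm that makes $p^{O(1)}$ queries fails with probability tending to one.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{AppD}. Part (i) matches Theorem \ref{T2} up to a constant. Part (ii) covers $\ell_1$-QR with any data-driven penalty level. So for that estimator, the condition $n\gtrsim s^2\log(p\vee n)$ of \cite{BC} is sharp up to the logarithm.

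\appendix

\section{Proofs of Lemmas \ref{L1}--\ref{L3} (used in Theorem \ref{T1})}\label{AppA}

Let $\mathcal G$ be the event in C.3, and put
\[
\psi_w(t)=\sqrt{2t/n}\,\big(\sqrt w+1\wedge K\sqrt{t/n}\big).
\]
Note that $\psi_w(ct)\le c\,\psi_w(t)$ for $c\ge1$. Given $X$, let $\zeta_i$ be independent and centered, with $|\zeta_i|\le1$ and variance at most $w$. On $\mathcal G$, the Bernstein and Hoeffding inequalities give
\begin{equation}\label{BH}
P\big(|\En[x_{ij}\zeta_i]|>\psi_w(t)\,\big|\,X\big)\le2e^{-t}.
\end{equation}
Both are Chernoff bounds. So by Doob's inequality, (\ref{BH}) also holds for the maximum of a martingale whose final value is $\En[x_{ij}\zeta_i]$.

\begin{lemma}[Order statistics]\label{L7}
Suppose $P(|Y_j|>\psi_w(t))\le2e^{-t}$ for all $j\in J$ and $t>0$, and let $0<\eta\le1$. There is a random variable $H\ge1$ with $\E H\le3/\eta$ such that $|Y|_{(j)}\le\psi_w\big((1+\eta)\log(H|J|/j)\big)$ for all $j\le|J|$.
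\end{lemma}
\begin{proof}
Take $H=|J|^{-1}\sum_{j\in J}\exp\{\psi_w^{-1}(|Y_j|)/(1+\eta)\}$. Each summand has mean at most $1+2/\eta$, and the $j$th largest is at most $H|J|/j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
Condition on $X\in\mathcal G$. By symmetry it suffices to treat $u\le1/2$ with failure probability $\alpha/2$. The process $S_j(u)/(1-u)=\En[x_{ij}(1\{U_i>u\}/(1-u)-1)]$ is a martingale in $u$. For $k\ge0$, define $u_k$ by $u_k/(1-u_k)=w_k:=(1+\ep)^{-k}$. At $u_k$ the multipliers of $x_{ij}$ lie in $[-1,1]$ and have variance $w_k$. So $Y_j=\sup_{u\le u_k}|S_j(u)|/(1-u)$ obeys (\ref{BH}) with $w=w_k$.

Apply Lemma \ref{L7} with $\eta=\ep$, for $J=\{1,\dots,p\}$ and for $J=\bar T$. By Markov's inequality, with probability at least $1-\alpha/2$ both variables $H$ are at most $12(k+1)(k+2)/(\ep\alpha)$ for every $k$.

Let $u\in(u_{k+1},u_k]$. Then $w_k\ge v_u$, so $k+2\le3\log(1/v_u)/\ep$, and hence $H\le m_u$. Also $(1-u)^2w_k\le(1+\ep)v_u$. Therefore
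\[
|S_J(u)|_{(j)}\le(1+\ep)(\sqrt{v_u}+\varrho_u)\sqrt{2\log(m_u|J|/j)/n}.
\]
The full index set gives the first claim. Summing squares over $j\le s$ with $J=\bar T$ gives the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
(i) Let $g_i=x_i'd$. Suppose $g_i>0$. If $U_i\le u$, then $y_i<x_i'b$, so $\iota_i=1$ and the $i$th summand on the right is zero. If $U_i>u$, the summand is nonnegative. If moreover $U_i-u<g_i\wedge\tilde h_u$, then (\ref{window}) gives $y_i<x_i'b$, and the summand equals $g_i$.

Suppose $g_i<0$. If $U_i>u$, then $y_i>x_i'b$ and the summand is zero. If $U_i\le u$, it is nonnegative. If moreover $u-U_i<|g_i|\wedge\tilde h_u$, then (\ref{window}) gives $y_i>x_i'b$, and the summand equals $|g_i|$.

(ii) Let $\delta=b-\beta(u)$. For $0<t<1$ the point $b-t\delta$ is feasible, and $\Pi(b-t\delta)-\Pi(b)\le t\{\Pi(\beta(u))-\Pi(b)\}$. The right derivative of $t\mapsto\widehat Q_u(b-t\delta)$ at zero is $\En[x_i'\delta\,(u-\iota_i)]$ for some $\iota_i$ as in (i). Optimality gives
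\[
0\le\En[x_i'\delta\,(u-\iota_i)]+\Pi(\beta(u))-\Pi(b).
\]
Multiply by $\tilde f_u$ and add the inequality in (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Put $\|d\|_*=\sum_j\sqrt{\log(ep/j)}\,|d|_{(j)}\ge\|d\|_\Sigma$ and $\varrho=1\wedge K\sqrt{\log(ep)/n}$. We show that with probability at least $1-\alpha/2$, for all $u$, all $h\le v_u$ and all $\|d\|_\Sigma\le1$,
\begin{equation}\label{onesided}
\begin{split}
\En[g_i1\{0<U_i-u<g_i\wedge h\}]\ge{}&(1-\ep)\E[g_+(g_+\wedge h)]\\
&-\frac{C(\sqrt h+\varrho)}{\ep\sqrt n}\|d\|_*-C\sqrt{\frac{h\log(n/\alpha)}{n}}\,\|d\|_\Sigma .
\end{split}
\end{equation}
The lemma follows by adding (\ref{onesided}) to its version for $(1-U_i,1-u,-d)$. Indeed, $h\le\ep^6v_u$ gives $\sqrt h+\varrho\le\ep^3\omega_u$, we have $\omega_u\|d\|_*/\sqrt n\le\Omega_u(d)$, and $\ep_0$ is small.

Step 1. (Discretization.) We have $\E[g_+(g_+\wedge h)]\le\|d\|_\Sigma(h\wedge\|d\|_\Sigma)$. So (\ref{onesided}) is trivial if $h<3/n$, if $\|d\|_\Sigma<1/n$, or if $\|d\|_*>\sqrt n\|d\|_\Sigma$. In the remaining case, put $u'=\lceil nu\rceil/n$ and $h'=(\lfloor nh\rfloor-1)/n$. Choose powers of two $r$ and $R$ with $r/2<\|d\|_\Sigma\le r$ and $R/2<\|d\|_*\le R$. There are at most $Cn^3$ quadruples $(u',h',r,R)$. Define
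\[
\phi_d(x,U)=\chi\cdot\big[\min\{g,\ (g-(U-u')-1/n)/\ep\}\big]_+,\qquad \chi=1\{0<U-u'<h'\}.
\]
Then $0\le\phi_d\le g\,1\{0<U-u<g\wedge h\}$ and $\E\phi_d^2\le h'r^2$. As a function of $g$, $\phi_d$ is $\ep^{-1}$-Lipschitz and vanishes at zero. Also $\phi_d=g$ when $\chi=1$ and $U-u'\le(1-\ep)g-1/n$. Hence
\[
\E\phi_d\ge(1-\ep)\E[g_+(g_+\wedge h)]-2\|d\|_\Sigma/n .
\]
It remains to bound $Z=\sup\{(\E-\En)\phi_d:\|d\|_\Sigma\le r,\ \|d\|_*\le R\}$ for each quadruple.

Step 2. (The median of $Z$.) Let $Z^o=\sup_d|\En[\varepsilon_i\phi_d]|$, with Rademacher signs $\varepsilon_i$. Symmetrization for probabilities \cite[Lemma 2.3.7]{vdVW} gives $P(Z>t)\le4P(Z^o>t/4)$ for $t\ge r\sqrt{8h'/n}$. The contraction principle \cite[Theorem 4.12]{LT} gives
\[
\E[Z^o|X]\le\frac2\ep\,\E\Big[\sup_{\|d\|_*\le R}|W'd|\ \Big|\,X\Big],\qquad W=\En[\varepsilon_i\chi_ix_i].
\]
On $\mathcal G$, (\ref{BH}) and Lemma \ref{L7} with $\eta=1$ give $|W|_{(j)}\le2\log(eH)\,\psi_{h'}(\log(ep/j))$, where $\E[H|X]\le3$. So on $\mathcal G$ we have $\E[Z^o|X]\le\bar z:=CR(\sqrt{h'}+\varrho)/(\ep\sqrt n)$. Thus $P(Z>t)\le4\gamma+16\bar z/t$. Since $\gamma\le1/16$, the median of $Z$ is at most $64\bar z\vee r\sqrt{8h'/n}$.

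Step 3. (Concentration.) Let $Z^{(i)}$ be $Z$ with the $i$th observation replaced by an independent copy, and let $d^*$ attain the supremum in $Z$. Since $\phi_{d^*}\ge0$, the difference $Z-Z^{(i)}$ is at most $\phi_{d^*}/n$ evaluated at the copy. Hence
\[
\sum_i\E\big[(Z-Z^{(i)})_+^2\,\big|\,\text{sample}\big]\le\sigma^2:=h'r^2/n .
\]
This bound implies $\mathrm{var}(Z)\le\sigma^2$ by the Efron--Stein inequality, and $P(Z>\E Z+t)\le e^{-t^2/(4\sigma^2)}$ by \cite[Corollary 3]{BLM}. In particular, $\E Z$ exceeds the median by at most $\sigma$. Taking $t=C\sigma\sqrt{\log(n/\alpha)}$ and a union bound over the quadruples proves (\ref{onesided}).
\end{proof}

\section{Proofs of Lemmas \ref{L5} and \ref{L6} (used in Theorem \ref{T2})}\label{AppB}

\begin{proof}[Proof of Lemma \ref{L5}]
Step 1. (Descent.) Put $\tilde z_i=(z_i,-z_i)/K\in[-1,1]^{2p}$, and let $w^0$ be the uniform probability vector in $\R^{2p}$. Since $K\|d\|_1\le B_d$, the vector
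\[
\pi=(d_+,d_-)K/B_d+(1-K\|d\|_1/B_d)\,w^0
\]
is a probability vector. It satisfies $\tilde z_i'\pi=z_i'd/B_d$ and $\|\pi\|^2\le2/s$. By Jensen's inequality, $\mathrm{KL}(\pi\|w^0)\le\log(2p\|\pi\|^2)\le2\ell$.

Start from $w=w^0$ and run stages $l=1,2,\dots$. In stage $l$, as long as some $i$ has $|\tilde z_i'(\pi-w)|>2^{-l}$, multiply each $w_j$ by $\exp(\sigma2^{-l}\tilde z_{ij})$ and renormalize. Here $\sigma$ is the sign of $\tilde z_i'(\pi-w)$. By Hoeffding's lemma, this changes $\mathrm{KL}(\pi\|w)$ by at most
\[
-2^{-l}|\tilde z_i'(\pi-w)|+4^{-l}/2\le-4^{-l}/2 .
\]
So every stage ends. Let $k_l$ be the total number of updates in stages $1,\dots,l$, with $k_0=0$. Then $\sum_l(k_l-k_{l-1})4^{-l}\le4\ell$, and hence $\sum_lk_l4^{-l}\le6\ell$.

Let $w^l$ be the vector at the end of stage $l$, and put $I_l=\{i:\tilde z_i'w^l>2^{1-l}\}$. Then
\[
\{i:z_i'd>3\cdot2^{-l}B_d\}\subseteq I_l\subseteq\{i:z_i'd>2^{-l}B_d\}.
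\]
Setting $I(\tau)=I_l$ for $2^{-l-1}B_d<\tau\le2^{-l}B_d$ gives the required inclusions.

Step 2. (The distribution $\mu$.) Updates commute. So $I_l$ is determined by a multiset of $k_l$ symbols (point, sign, stage) from an alphabet of size $a_l=2Nl$. Give the symbols independent geometric multiplicities with ratio $\ell/(a_l+\ell)$, and let $\mu_l$ be the law of the resulting set. A given multiset of size $k$ has probability
\[
(1+\ell/a_l)^{-a_l}(1+a_l/\ell)^{-k}\ge e^{-\ell}(1+a_l/\ell)^{-k}.
\]
Let $\mu_0$ be uniform on all subsets, and put $\mu=\sum_{l\ge0}2^{-l-1}\mu_l$. Then
\[
\log\frac1{\mu(I_l)}\le\min\big\{N+1,\ \ l+1+\ell+k_l\log(1+2Nl/\ell)\big\}.
\]
Let $L\ge0$ be the least integer with $4^{-L}\le\ell/N$, so that $L\le2\log(e+N/\ell)$. Use the second bound for $l\le L$ and the first for $l>L$. This gives $\sum_{l\ge1}4^{-l}\log(1/\mu(I_l))\le C\ell\log(e+N/\ell)$, which implies the claim.
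\end{proof}

\begin{proof}[Proof of Lemma \ref{L6}]
Let $\En'$ and $\Pn'$ refer to an independent second sample, and write $g=x'd$. Suppose the claim fails at some $(d,t)$, with $C\ge8$. The variable $(g_+^2-36t^2)_+$ lies in $[0,B_d^2]$ and has mean above $8B_d^2/n$. By Chebyshev's inequality, its average over the second sample is at least half its mean with probability at least $1/2$. So it suffices to show that, with probability at least $1-\alpha/2$, for all $(d,t)$,
\begin{equation}\label{ghost}
\En'[(g_+^2-36t^2)_+]\le108\,\En[(g_+^2-t^2)_+]+CB_d^2\LL/n .
\end{equation}

Draw $z_1,\dots,z_{2n}$ i.i.d.\ from the law of $x$. Assign the two members of each pair $(z_i,z_{n+i})$ to the two samples by a fair coin. Condition on the $z_i$, and take $\mu$ from Lemma \ref{L5}. For a set $I$, let $a_I$ and $a_I'$ count its members in the first and second samples. Then $\E\exp\{(a_I'-3a_I)/2\}\le1$, because each pair contributes a factor $1$, $e^{-1}$ or $(e^{1/2}+e^{-3/2})/2<1$. By Markov's inequality, with probability at least $1-\alpha/2$,
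\[
a_I'\le3a_I+2\log\{2/(\alpha\mu(I))\}\qquad\text{for all }I.
\]
Taking $I=I(\tau)$ gives
\[
\Pn'(g>6\tau)\le3\,\Pn(g>\tau)+\frac2n\log\frac{2}{\alpha\mu(I(\tau))}.
\]
Multiply by $72\tau$ and integrate over $t\le\tau\le B_d/2$ to obtain (\ref{ghost}).
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{AppC}
Write $v=v_u$. Split $ks$ of the coordinates into $s$ blocks of size $k$. In both parts $\beta$ has one non-zero entry in each block, at independent uniform positions.

\medskip\noindent\emph{Part (i).} We may assume $\eta<1$. Let $y=x'\beta+e$, where $e$ is independent of $x$ and has density $f\exp\{-f\rho_u(e)/v\}$. Its $u$-quantile is zero. Its density at the $w$-quantile is $f\min\{w/u,(1-w)/(1-u)\}\ge f(1-|w-u|/v)$. So the model lies in $\mathcal P$. Let the non-zero entries equal $a>0$, where $a^2=2(1-\eta)v\log k/(nf^2)$.

Fix a block and condition on the others. Let $P_j$ be the law of the sample when position $j$ of the block is active, and $P_0$ the law when none is. Under $P_j$,
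\[
L_j:=\log\frac{dP_j}{dP_0}=\frac fv\sum_{i=1}^n\{\rho_u(e_i+ax_{ij})-\rho_u(e_i)\}.
\]
We have
\[
\rho_u(e+g)-\rho_u(e)=g(u-1\{e\le0\})+\int_0^{-g}(1\{e\le t\}-1\{e\le0\})\,dt .
\]
The integral lies between $0$ and $|g|1\{|e|\le|g|\}$. Its mean is at most $fg^2/2$, because the density of $e$ is at most $f$. Therefore $\E L_j\le nf^2a^2/(2v)=(1-\eta)\log k$, and
\[
\mathrm{var}(L_j)\le n(f/v)^2\{2va^2+4fa^3\E|x_j|^3\}=O(\log^{3/2}k).
\]
By Chebyshev's inequality, $P_j(L_j>(1-\eta/2)\log k)\to0$ uniformly.

Let $E_j$ be the event that, on this block, $\check\beta$ is within distance $(1-\eta)a$ of the vector with entry $a$ at position $j$. On $E_j$ we have $\check\beta_j\ge\eta a$, and the block of $\check\beta$ has norm at most $2a$. So at most $4/\eta^2$ of these events occur together, and
\[
\frac1k\sum_jP_j(E_j)\le o(1)+\frac{k^{1-\eta/2}}{k}\sum_jP_0(E_j)\le o(1)+\frac{4k^{-\eta/2}}{\eta^2}\to0 .
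\]
By Markov's inequality, with probability tending to one at least $(1-\eta)s$ blocks have error above $(1-\eta)a$. In that case $\|\check\beta-\beta\|^2\ge(1-\eta)^3sa^2$. Since $\log k/\ell\to1$ and $\eta$ is arbitrary, (i) follows.

\medskip\noindent\emph{Part (ii).} Let the non-zero entries be $\pm a$ with independent fair signs, where $sa^2=(v/f)^2e^{t}$ and $t=s\log k/(8nv)$. With probability $2v$, let $y=x'\beta+\zeta$, with $\zeta$ uniform on $[-v/f,v/f]$. With probabilities $u^2$ and $(1-u)^2$, let $y$ be uniform on $[-B-1,-B]$ and $[B,B+1]$ respectively, where $B=a\|x\|_1+v/f+1$. Then $F^{-1}(w|x)=x'\beta+(w-u)/f$ for $|w-u|<v$, so the model lies in $\mathcal P$.

Only the first mixture component carries information about $\beta$, and $\E(x'\beta)^2\le sa^2$. By the Gaussian bound on differential entropy, the mutual information between $\beta$ and the sample is at most
\[
2nv\Big[\frac12\log\Big\{2\pi e\Big(sa^2+\frac{v^2}{3f^2}\Big)\Big\}-\log\frac{2v}f\Big]\le nv(t+2)=\frac{s\log k}{8}+2nv .
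\]
Two values of $\beta$ in a ball of squared radius $sa^2/8$ differ in at most $s/4$ blocks. So such a ball has prior mass at most $2^s(2k)^{-3s/4}\le k^{-s/2}$. Fano's inequality gives
\[
P\big(\|\check\beta-\beta\|^2\le sa^2/8\big)\le\frac{(s\log k)/8+2nv+\log2}{(s\log k)/2}\le\frac12 .\tag*{\qed}
\]

\section{Proof of Theorem \ref{T4}}\label{AppD}
Let $P_V$ be the law of one observation, let $P_0$ be the law with $\beta=0$, and put $L_V=dP_V/dP_0$. Shifting the error by $B$ changes its density by a factor in $[1/2,2]$. Hence $|L_V-1|\le1\{z\in V^\perp\}$, and
\begin{equation}\label{corr}
\E_0[(L_V-1)(L_{V'}-1)]\le P(z\in V^\perp\cap V'^\perp)=|V\cap V'|/s^2 .
\end{equation}
Distinct vectors $\beta_V$ are at least $B/s$ apart. So an estimator that does not fail identifies $V$.

\medskip\noindent\emph{Part (i).} By (\ref{corr}), $\mathrm{KL}(P_V\|P_0)\le1/s$, so the mutual information is at most $n/s$. There are at least $(p/s)^{\log_2s}\ge16$ subspaces with $s$ elements. By Fano's inequality, $V$ is identified with probability at most $(n/s+\log2)/\{\log_2(s)\log(p/s)\}\le1/2$.

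\medskip\noindent\emph{Part (ii).} With probability tending to one, the following all hold: the $z_i$ are distinct, every $|Z_i|<B/2$, at least $n/2$ of the $\xi_i$ are non-zero, and $\Pn(z_i\in V^\perp)=o(n^{-1/2})$. On this event, suppose that a minimizer $b$ does not fail. Then $|x_i'(b-\beta_V)|<B/2$, so the residual is non-zero whenever $\xi_i\ne0$. By optimality there are $a_i\in[-1/2,1/2]$, with $|a_i|=1/2$ whenever $\xi_i\ne0$, such that $G=\En[a_ix_i]\in\partial\Pi(b)$.

Let $j\in V$ and $j'\notin V$, so that $b_j>|b_{j'}|$. Replace $(b_j,b_{j'})$ by $(|b_{j'}|,\pm b_j)$, using the sign of $G_{j'}$. This leaves $\Pi$ unchanged. The subgradient inequality then gives $(b_j-|b_{j'}|)(|G_{j'}|-G_j)\le0$, that is, $|G_{j'}|\le G_j$. Averaging over $j\in V$,
\[
\max_{j'\notin V}|G_{j'}|\le\En[a_i1\{z_i\in V^\perp\}]=o(n^{-1/2}).
\]
Since the $z_i$ are distinct, Parseval's identity gives
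\[
\frac1{8n}\le\frac1{n^2}\sum_ia_i^2=\frac1p\sum_jG_j^2\le\frac s{4p}+o(1/n)=o(1/n),
\]
which is impossible for large $n$.

\medskip\noindent\emph{Part (iii).} Fix a query $\phi$. Put $\nu_0=\E_0\phi$, $\nu_V=\E_V\phi$ and $\Delta_V=\nu_V-\nu_0$. If $\nu_0$ is not a permitted answer under $P_V$, then
\[
\mathrm{var}_0(\phi)\le\nu_0(1-\nu_0)\le\nu_V(1-\nu_V)+|\Delta_V|\le2n\Delta_V^2 .
\]
Let $\mathcal B$ be the set of such $V$ with a given sign of $\Delta_V$, and suppose it has prior mass $\pi>0$. Average the identity $\Delta_V=\E_0[(L_V-1)(\phi-\nu_0)]$ over $\mathcal B$. The Cauchy--Schwarz inequality and (\ref{corr}) show that the average of $|V\cap V'|/s^2$ over $V,V'\in\mathcal B$ is at least $1/(2n)$.

Fix an integer $l$ and a subspace $V$. There are at most $s^l$ linearly independent $l$-tuples in $V$, and each lies in a uniform $V'$ with probability at most $(s/p)^l$. So $P(\dim(V\cap V')\ge l)\le p^{-l/2}$, and
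\[
\frac1{2n}\le\frac{2^l}{s^2}+\frac{p^{-l/2}}{\pi}.
\]
Since $n=o(s^2)$, this gives $\pi\le4np^{-l/2}\le p^{1-l/2}$ for large $n$.

Now answer $\nu_0$ whenever this is permitted. Given the internal randomness of the algorithm, the queries and the output produced by the answers $\nu_0$ do not depend on $V$. If there are at most $p^c$ queries, all these answers are permitted except with probability $2p^{c+1-l/2}$. Taking $l>2c+2$ shows that $V$ is identified with probability tending to zero. \qed

\end{document}
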